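# Exact Asymptotics of the Persistent Current in a Pinned Wigner Crystal-Ring with Unscreened Coulomb Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent current of an elastic Wigner crystal-ring with unscreened Coulomb forces and one barrier is determined for a large number $N$ of electrons. The relative error vanishes faster than any power of $1/\ln N$. The result is proved for every stiffness and every barrier height, without a semiclassical approximation. Besides the known term of order $\ln^{3/2}N$, the tunneling exponent contains a barrier-independent term of order $\ln^{1/2}N$, which is calculated, and the remaining prefactor tends to a constant. The temperature dependence is given by a power of a Jacobi theta function and does not have the peak predicted earlier.

---

A magnetic flux threading an isolated ring drives an equilibrium current around it. In a clean one-dimensional ring at zero temperature this current does not depend on the interaction between the electrons [1]. A single barrier makes it a sensitive probe of correlations. Repelling electrons form a Wigner crystal which the barrier pins, and charge can circulate only if the whole crystal tunnels by one lattice spacing.

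Larkin and Lee [2] showed that such tunneling is governed by the slow elastic relaxation of the chain. For short-range forces this leads to power laws [3,4], which for rings have been studied analytically and numerically [5,6]. Unscreened Coulomb forces stiffen the long plasmons [7], and the power law is replaced by an exponent proportional to $\ln^{3/2}$ of the largest scale [3,8]. The underlying problem, a particle in a cosine potential coupled to oscillators, is still being investigated (see Ref. [9] for recent simulations of the Ohmic case).

Krive, Sandström, Shekhter and Jonson [10] treated the Coulomb ring by means of an approximate instanton, assuming a stiff crystal and strong pinning. They obtained the leading $\ln^{3/2}N$ term of the action and predicted a peak in the current as a function of temperature, sharper than the one proposed for screened forces [11]. For a short-range Luttinger liquid Moskalets later found a monotonic dependence [12]. For the Coulomb ring we know of no calculation that goes beyond the leading exponent, and of no proof of that exponent. The omitted terms matter, since they change the current by factors that diverge with $N$ and are as large as the predicted peak. In this paper we find the current itself, with a controlled error and with no restriction on stiffness or pinning.

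We put $\hbar=k_B=1$ and take the lattice spacing as the unit of length. The displacements of the $N$ electrons, multiplied by $2\pi$, form a vector $\varphi$ defined modulo $2\pi(1,\dots,1)$. Its component at the barrier is called $q$. The Hamiltonian is

$$H(\theta)=\frac1{2\mu}\sum_{j=1}^N\Big(p_j-\frac{\theta}{2\pi N}\Big)^2+\frac\mu2\sum_k\omega_k^2|\varphi_k|^2+V(1-\cos q). \tag{1}$$

Here $\mu=m/4\pi^2$, the $\varphi_k$ are unitary Fourier components, and $k\in(-\pi,\pi]$ runs over multiples of $2\pi/N$. The phase $\theta=2\pi\Phi/\Phi_0+\pi(N-1)$ includes the fermionic parity effect. The plasmon frequencies are those of point charges, with an optional short-range stiffness $s\ge0$:

$$\omega_k^2=2\sum_{r\ge1}\Big(\frac{s_0^2}{r^3}+s^2\delta_{r1}\Big)(1-\cos kr)=s_0^2k^2\Big(\ln\frac1{|k|}+\gamma\Big)+O(k^4), \tag{2}$$

where $s_0^2=2e^2/m$ and $\gamma=3/2+s^2/s_0^2$. This is the frictionless model of Ref. [10], with the lattice as the short-distance cutoff. The parameter $\alpha_0=\pi/ms_0$ need not be small.

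Let us define a dynamical mass and an action by

$$\frac1{M_N(\nu)}=\frac1{\mu N}\sum_k\frac{\nu^2}{\nu^2+\omega_k^2},\qquad W_N(T)=2\pi^2T\sum_{\nu}[M_N(\nu)-\mu], \tag{3}$$

where $M_N(0)=\mu N$ and sums over $\nu$ run over $2\pi T\mathbb Z$. We write $\ell=\ln N$, and $O(\ell^{-\infty})$ for a quantity that is $O(\ell^{-K})$ for every $K$. We shall prove the following statement about the current $I=-e\,\partial F/\partial\theta$, $F$ being the free energy.

*For any $m,s_0,V>0$ and $s\ge0$ there is a constant $0<\Delta<\infty$ such that, as $N\to\infty$,*

$$I=-2e\Delta\,e^{-W_N(T)}\,\big[\sin\theta+O(\ell^{-\infty})\big], \tag{4}$$

*uniformly in $\theta$ and in $0\le T\le\ell/N$.*

The exponential is the Franck–Condon factor of the plasmons, familiar from approximate theories of dissipative tunneling [6,13]. Equation (4) says that it accounts for the entire dependence on size and temperature. It is evaluated in Eqs. (32) and (33).

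The proof has three parts. We first show that the ring has an excitation gap of order at least $1/N$. We then use the gap to show that a winding trajectory is a single sharp step. Finally we compare rings of different sizes on such trajectories. Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. A quantity is called *negligible* if it is $O(e^{-c\ell^2})$, a property unaffected by powers of $N$.

We begin by eliminating the plasmons. At $\theta=0$ and $\beta=1/T$, the trajectories with $q(t+\beta)=q(t)+2\pi n$ have a probability law $\mathsf P_N$ with weight

$$\exp\Big\{-\frac1{2\beta}\sum_\nu M_N(\nu)|J_\nu|^2+V\int_0^\beta\cos q\,dt\Big\},\qquad J_\nu=\int_0^\beta e^{i\nu t}dq . \tag{5}$$

The partition function obeys $Z(\theta)=Z(0)\langle\cos n\theta\rangle$. Let $\Omega_1\le\Omega_2\le\dots$ be the frequencies of the chain with $q$ clamped. Let $m_j$ be $\mu$ times the squared overlap of its $j$th normalized mode with $(1,\dots,1)$. Integrating out these modes gives

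$$M_N(\nu)=\mu+\sum_j\frac{m_j\Omega_j^2}{\nu^2+\Omega_j^2},\qquad W_N(T)=\pi^2\sum_jm_j\Omega_j\coth\frac{\Omega_j}{2T}. \tag{6}$$

Comparison with a nearest-neighbour chain gives $\Omega_j\ge cj/N$. Also $\Omega_j\le C$ and $\sum_jm_j\Omega_j^2\le C$, the last sum being the total spring constant attached to $q$.

The mass $M_N(\nu)$ increases with $N$ to a limit $M_\infty(\nu)$. Indeed, by Poisson summation $N^{-1}\sum_k(\nu^2+\omega_k^2)^{-1}=\sum_{j\in\mathbb Z}G(jN)$, where $G$ is the resolvent of a random walk with the jump rates appearing in Eq. (2). These rates decrease with distance, and convolution preserves symmetric unimodal sequences. Hence $G(x)$ is positive and decreases with $|x|$.

For small $\nu>0$ define $k$ and $y$ by $\nu=s_0k\sqrt y$, $y=\ln(1/k)+\gamma$. After rescaling the wave number by $k$, the integrand in Eq. (3) becomes $[1+x^2(1-y^{-1}\ln x)]^{-1}$. Expanding it and using $\int_0^\infty x^2\ln x\,(1+x^2)^{-2}dx=\pi/4$, we get

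$$\frac{\mu}{M_\infty}=\frac k2\Big[1+\frac1{2y}+O(y^{-2})\Big],\qquad 2\pi M_\infty|d\nu|=\frac{y^{1/2}-y^{-1/2}+O(y^{-3/2})}{\alpha_0}\,|dy| . \tag{7}$$

We also need the bounds

$$\frac1{M_N}\le C\min\Big(1,|\nu|+\frac1N\Big),\qquad \frac{M_\infty}{M_N}-1\le\frac{C\ell^2}{(N\nu)^2}\quad\Big(|\nu|\ge\frac1N\Big). \tag{8}$$

The first follows from $\omega_k\ge c|k|$. For the second, the error of the Riemann sum over $k$ is at most $CN^{-2}\int|\partial_k^2(\nu^2+\omega_k^2)^{-1}|\,dk$, and this integrand is at most $C\ln(2\pi/|k|)(\nu^2+k^2)^{-2}$. Since $M_N\le\mu N$ decreases with $|\nu|$, Eqs. (7) and (8) imply

$$W_N(T)=[1+o(1)]\,w_N\quad(T\le2\ell/N),\qquad w_N\equiv\frac{2}{3\alpha_0}\ell^{3/2}. \tag{9}$$

The cosine will be controlled by correlation inequalities of Ginibre and of Fröhlich and Park [14]. Let $A(q)$ be a real linear functional whose value on the constant trajectory $1$ is an integer. Then $\langle\cos A\rangle$ is nondecreasing in $V$ and in each $M_N(\nu)$. If that integer is zero, $\langle\cosh A\rangle$ is nonincreasing in $V$.

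To check this for the weight (5), write two independent copies as $q_+\pm q_-$. The windings of $q_+$ and $q_-$ are both integer or both half-integer. In each class the Gaussian weight makes $q_+$ and $q_-$ independent and identically distributed. The barrier contributes $\exp(2V\int\cos q_+\cos q_-\,dt)$. The differences of $\cos A$, $\cosh A$ and $|J_\nu|^2$ between the copies are, respectively,

$$-2\sin A(q_+)\sin A(q_-),\qquad 2\sinh A(q_+)\sinh A(q_-),\qquad 4\,{\rm Re}\,J_\nu(q_+)\overline{J_\nu(q_-)} .$$

On expanding in $V$, each required covariance becomes a sum of squares with the stated sign.

It follows that $S(\nu)\equiv\langle|J_\nu|^2\rangle/\beta$ is nonincreasing in $V$ and $N$. Moreover, comparison with $V=0$ gives

$$\Big\langle\exp\int h\,dq\Big\rangle\le\exp\Big\{\frac1{2\beta}\sum_\nu\frac{|h_\nu|^2}{M_N(\nu)}\Big\},\qquad h_\nu=\int_0^\beta e^{i\nu t}h\,dt , \tag{10}$$

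where the sum over $n$ has been bounded by Poisson summation. In particular $S\le1/M_N$, and $q(t)-q(0)$ has Gaussian tail bounds with variance $C[t/N+\ln(2+t)]$.

Let $E(\theta)$ be the ground state energy and put $D_N=NE''(0)$. Let $\varepsilon_i$ and $\psi_i$ be the eigenvalues and real eigenfunctions of $\bar H=H(0)-E(0)$. We call a ring *gapped* if

$$\sum_{i\ge1}e^{-N\ell\,\varepsilon_i}\le e^{-1}. \tag{11}$$

For a gapped ring and $\beta\ge N\ell^3$, excited states have negligible weight. This has three consequences.

(a) An event confined to a time interval of length $t\le3\beta/4$ has probability ${\rm Tr}(Be^{-(\beta-t)\bar H})/{\rm Tr}\,e^{-\beta\bar H}$ with $\|B\|\le1$. Up to a negligible error this is its probability in the stationary ground state process. In that process, events separated by a time $t'$ have covariance at most $e^{-t'/N\ell}$.

(b) Let $p$ be the momentum conjugate to $q$, so that $p^2\le C(\bar H+N)$. The Kubo formula reads $S(\nu)=\mu^{-1}-\mu^{-2}\int_0^\beta e^{i\nu t}\langle p(t)p(0)\rangle dt$. It differs negligibly from its ground state value, which has the form $4\pi^2E''(0)+\sum_ic_i\nu^2/(\nu^2+\varepsilon_i^2)$ with $c_i\ge0$. The last sum is at most $2(N\ell\nu)^2$ times its value at $\nu=1/N\ell$, and that value is at most $C/N$ by Eq. (10). Up to negligible terms, therefore,

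$$\langle n^2\rangle/\beta=D_N/N,\qquad S(\nu)\le4\pi^2D_N/N+CN\ell^2\nu^2 . \tag{12}$$

(c) Suppose also that $D_N=O(\ell^{-\infty})$. The trace of $e^{-t[H(\theta)-E(0)]}$ is at most $1+e^{-1}$ at $t=N\ell$, because $Z(\theta)\le Z(0)$. At $t=N\ell^3$ it is $1-o(1)$, by Eq. (12). Thus $N\ell[E(\theta)-E(0)]\to0$, and the excited states of $H(\theta)$ contribute less than $1/2$ at $t=N\ell$. Consequently, for $\beta\ge N\ell^3$ and up to negligible terms,

$$\langle\cos n\theta\rangle=e^{-\beta[E(\theta)-E(0)]},\qquad I(T)=I(0). \tag{13}$$

We first establish Eq. (11) for an auxiliary, very low barrier $V_N$, chosen so that the crystal behaves as a rigid pendulum. Write $q=X+u$. Here $X$ is the centre of mass, with integer momentum $P$, and $u=\sum_{k\ne0}g_k(a_k+a_k^\dagger)$ with $g_k^2=1/2\mu N\omega_k$. Let $H_{\rm pl}=\sum\omega_ka_k^\dagger a_k$, and let $\omega_*\asymp\ell^{1/2}/N$ be the lowest plasmon frequency. Since $\omega_{2\pi j/N}\asymp(j/N)\ln^{1/2}(N/j)\ge c\omega_*\sqrt j$ for $1\le j\le N/2$,

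$$\sum_{0<\omega_k\le x\omega_*}g_k^2\le C\ell^{-1/2}(1+\ln x),\qquad x\ge1 . \tag{14}$$

The Debye–Waller factor $z=\exp(-\frac12\sum g_k^2)$ is therefore at least $e^{-C\sqrt\ell}$. We choose $V_N=v/z$ with $v=\ell^{1/4}/N$, so that $V_N\to0$.

For $B=e^{-tH_{\rm pl}}e^{iu}e^{-tH_{\rm pl}}$, the trace of $(B^\dagger B)^r$ is a Gaussian average of $2r$ alternating charges spaced by $2t$. Letting $r\to\infty$ gives $\|B\|=\exp(-\frac12\sum g_k^2\tanh t\omega_k)$. By Eq. (14) this is at most $Czx^{1/4}$ at $t=1/x\omega_*$. Put $R=1+H_{\rm pl}/\omega_*$. The block of $e^{iu}$ between the spectral subspaces $2^i\le R<2^{i+1}$ and $2^j\le R<2^{j+1}$ then has norm at most $Cz\,2^{\max(i,j)/4}$. Summing over blocks, we find

$$\|R^{-1/2}\cos q\;R^{-1/2}\|\le Cz . \tag{15}$$

Let $\Pi$ project on the plasmon vacuum, so that $\Pi\cos q\,\Pi=z\Pi\cos X$. Equation (15), the Schwarz inequality and $v/\omega_*\to0$ give

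$$H(0)-V_N\ \ge\ \frac{P^2}{2\mu N}-\Big(v\cos X+\frac{Cv^2}{\omega_*}\Big)\Pi+\frac12H_{\rm pl}. \tag{16}$$

The pendulum $P^2/2\mu N-v\cos X$ has a gap asymptotic to $(v/\mu N)^{1/2}\asymp\ell^{1/8}/N$, whereas $v^2/\omega_*\asymp1/N$. Its lowest level is a variational upper bound on $E(0)-V_N$. By the min–max principle, $\varepsilon_1\ge\lambda\equiv c\ell^{1/8}/N$. Equation (16) also gives ${\rm Tr}\,e^{-N\bar H}\le C\exp(2\ell^{1/4})$. Hence the auxiliary ring is gapped.

A gap large compared with $1/N$ makes the energy insensitive to flux, in the spirit of Ref. [15]. The diamagnetic inequality $H(\theta)\ge E(0)$, taken at $\theta=\pm2\pi(2\mu N\lambda)^{1/2}$, reads

$$\pm P/\mu N\le(2\mu N\lambda)^{-1/2}(\bar H+\lambda).$$

By analytic perturbation theory, $E(\theta)$ is analytic with $|E(\theta)-E(0)|\le\lambda/2$ in a disc $|\theta|\le c(N\lambda)^{1/2}$. It is periodic, so its Fourier coefficients can be bounded by shifting the contour. For the auxiliary ring this gives

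$$D_N\le C\exp(-c\ell^{1/16}). \tag{17}$$

Now we return to a fixed barrier $V$. By monotonicity, $S(\nu)$ is at most its value in any large auxiliary ring of size $N_0\le N$. Put $x=|\nu|+1/N$. For small $x$ choose $N_0=\lfloor x^{-1}\ln^{-K-2}(1/x)\rfloor$ and use Eqs. (12) and (17). For other $x$ use $S\le1/\mu$. For all $\beta\ge N$ and every $K\ge1$ we obtain

$$S(\nu)\le\frac{C_K\,x}{\ln^K(2+1/x)},\qquad\text{and in particular}\quad D_N=O(\ell^{-\infty}). \tag{18}$$

The gap does not follow from monotonicity and needs a separate argument. We set $\beta=N$ and show that the crystal stays close to the ground state of the clamped chain. Define $q_j(t)=\frac12\Omega_j\int_{-\infty}^\infty e^{-\Omega_j|t-t'|}q(t')\,dt'$. We claim that

$$\Big\langle\min_{\kappa\in2\pi\mathbb Z}\Big\{[q(0)-\kappa]^2+\sum_jm_j\Omega_j[q_j(0)-\kappa]^2\Big\}\Big\rangle\le C. \tag{19}$$

Let $A$ and $A'$ be the means of $q$ over intervals of length $\beta/4$ centred at $0$ and $\beta/2$. Then $A-A'=\int h\,dq$ with $|h_\nu|\le C\beta/(1+\beta^2\nu^2)$. In the auxiliary ring of size $\lfloor N/\ell^5\rfloor$, Eqs. (12) and (17) give $\langle(A-A')^2\rangle\le C\ell^{-3}$. In the same ring $\langle\cos(A-A')\rangle$ differs negligibly from $\langle\cos A\rangle^2$, by (a). Furthermore $\langle\cos A\rangle\ge0$, since it vanishes at $V=0$. Hence $1-\langle\cos A\rangle\le C\ell^{-3}$, and by monotonicity this holds in the actual ring too.

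Next, $q_j(0)-A=\int h\,dq$ with $h_0=0$ and $|h_\nu|\le C|\nu|^{-1}\min(1,\Omega_j/|\nu|)$. By Eq. (18) its mean square is at most $C\ln^{-2}(2+1/\Omega_j)$. In the same way, the mean square of $q(0)-A$ is bounded. Equations (6) and (7) show that the modes in one octave $\nu\le\Omega_j<2\nu$ have $\sum m_j\Omega_j\le C\ln^{1/2}(2+1/\nu)$. Choosing $\kappa$ nearest to $A$ and summing over octaves proves Eq. (19).

Describe a configuration by $q$ and the clamped normal coordinates $\zeta_j$, scaled to have ground state variance $1/2$. For a given trajectory $q$, the coordinate $\zeta_j(t)$ equals $(m_j\Omega_j)^{1/2}q_j(t)$ plus an independent thermal oscillator. Fix $q$ outside the windows $|t|<1$ and $|t-\beta/2|<1$, and remove the barrier inside them. This changes conditional probabilities by at most a factor $e^{8V}$. The pair $(\varphi(0),\varphi(\beta/2))$ is then Gaussian, and its covariance $\Gamma$ has two parts.

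The oscillators contribute the eigenvalues $\frac12\coth(\beta\Omega_j/4)$ and $\frac12\tanh(\beta\Omega_j/4)$ in the $\zeta$ directions, with $\beta\Omega_j\ge cj$. The fluctuation $\eta$ of $q$ in the windows contributes a matrix of bounded trace. This is because its covariance is at most that of Brownian bridges of mass $\mu$, and it shifts $\zeta_j$ by at most $C(m_j\Omega_j^3)^{1/2}\int|\eta|\,dt$. A tent-shaped $\eta$ of unit height has bounded action. The second part is therefore at least $c(r_1r_1^T+r_2r_2^T)$, where $r_i$ is the unit vector in the $i$th $q$ direction plus a bounded vector in the $\zeta$ directions. Consequently

$$\Gamma\ge c,\qquad {\rm Tr}\,|\Gamma-\tfrac12|\le C . \tag{20}$$

By Eq. (19), the centre of this Gaussian has bounded mean square distance from the nearest image of the origin. Its relative entropies with the centred Gaussian of covariance $1/2$, in both directions, are thus bounded on average.

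We use these bounds through contiguity [16]. Similar entropy arguments are known in the theory of Gibbs states [17]. One sequence of laws is contiguous to another if events whose probabilities tend to zero under the second also do so under the first. Contiguity follows from bounded relative entropy and is preserved by products. It implies that the overlap $\int\sqrt{\rho_1\rho_2}$ of the two densities stays bounded below.

Let $\sigma$ be the density on configuration space of the centred Gaussian of covariance $1/2$. We have shown that $\sigma\otimes\sigma$ and the law of $(\varphi(0),\varphi(\beta/2))$ are mutually contiguous. The latter has density $[e^{-\beta\bar H/2}(\varphi,\varphi')]^2/\bar Z$, with $\bar Z={\rm Tr}\,e^{-\beta\bar H}\ge1$. So for normalized $f,f'\ge0$ whose squares are contiguous to $\sigma$,

$$(f,e^{-\beta\bar H/2}f')\ge c\,\bar Z^{1/2}. \tag{21}$$

Taking $f=f'=\sqrt\sigma$ gives $\bar Z\le C$.

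Suppose that $\beta\varepsilon_1\to0$ along a subsequence. Let $f_\pm$ be the normalized positive and negative parts of $\psi_1$. Each has energy $\varepsilon_1$, so it lies, up to $o(1)$ in norm, in the span of the states with $\beta\varepsilon_i\le1$. By the Schwarz inequality, the square of a unit vector in that span is at most $3\bar Z$ times the density of $\varphi(0)$. Hence $f_\pm^2$ are contiguous to $\sigma$ and Eq. (21) applies. But $(f_+,f_-)=0$, so that

$$(f_+,e^{-\beta\bar H/2}f_-)=-\big(f_+,[1-e^{-\beta\bar H/2}]f_-\big)\le\beta\varepsilon_1/2\to0 .$$

This is a contradiction. Thus $\varepsilon_1\ge c/N$, which together with $\bar Z\le C$ proves Eq. (11) for every $V>0$.

We turn to the shape of the trajectories. Let $N\ell^4\le\beta\le N\ell^r$ with $r$ fixed, and cut the time circle into equal blocks of length $b\in[N\ell^3,2N\ell^3]$. Fix a family of at most $N$ smooth periodic functions $h$. Call a trajectory *regular* if there is a block endpoint $t_0$ such that, for every $h$ in the family,

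$$\Big|\int h\,dq-2\pi n\,h(t_0)\Big|\le\ell^5N^{1/2}\|\dot h\|,\qquad\|\dot h\|^2=\int_0^\beta\dot h^2dt . \tag{22}$$

Slowly varying test functions see such a trajectory as a single jump at $t_0$. We claim that

$$\mathsf P_N(\text{not regular})\le\ell^{C}D_N^2+O(e^{-c\ell^2}). \tag{23}$$

To prove this we use the martingale decomposition of Ref. [18]. In the ground state process let $\chi(\varphi)=\lim_{t\to\infty}\mathsf E[q(0)-q(t)\,|\,\varphi(0)=\varphi]$. Then $\Theta=q-\chi(\varphi)$ is a martingale with variance $4\pi^2D_N/N$ per unit time. The drift of $q$ has zero mean and mean square at most $CN$. Because of the gap, stopping the limit at $t=b$ changes $\chi$ negligibly in mean square. By Eq. (10) and Jensen's inequality, so does a subsequent truncation at $\pm\ell^3$. The resulting bounded function $\tilde\chi$ is odd in $\varphi$ and has zero mean.

Call a block *active* if $\Theta$ departs in it from its initial value by more than $(b/\beta)^{3/2}$. By Doob's inequality this has probability at most $\ell^CD_N$. By (a), the probability that some two nonadjacent blocks are both active obeys the bound (23). Outside that event, all active blocks lie in one interval $[t_0,t_0+2b]$.

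By (a) and Eq. (10), three further conditions fail only with negligible probability. They are that $\int_0^\beta(\chi-\tilde\chi)^2dt\le1$, that $|\chi|\le2\ell^3$ at all block endpoints, and that $\int_t^{t+2b}[q-q(t+2b)]^2dt'\le b\ell^6$ for all endpoints $t$. Put $\kappa=\Theta(t_0+2b)$. On $[t_0+2b,t_0+\beta]$ we have $|\Theta-\kappa|\le(b/\beta)^{1/2}$. Over the whole period starting at $t_0$, it follows that $\|q-\kappa-\tilde\chi\|^2\le CN\ell^9$.

For any real $\xi$ we have $\bar H-\xi\tilde\chi\ge-2N\ell^7\xi^2$. This is trivial if $2N\ell^4|\xi|\ge1$. Otherwise it follows by separating $\psi_0$ from its complement and using the gap. By the Feynman–Kac formula, $\int\dot h\tilde\chi\,dt$ over each half period has Gaussian tail bounds with variance $4N\ell^7\|\dot h\|^2$ in the ground state process. By (a), it exceeds $N^{1/2}\ell^{9/2}\|\dot h\|$ only with negligible probability. Inserting these estimates in $\int h\,dq=2\pi nh(t_0)-\int\dot h\,(q-\kappa)\,dt$ proves Eq. (23).

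We are now able to compare two rings at the same temperature. Let $N\le N'\le N\ell^r$ and $N\le\beta\le N\ell^r$. Then

$$d\mathsf P_{N'}=[1+O(\ell^{-\infty})]\,e^{-Q}\,d\mathsf P_N,\qquad Q=\frac1{2\beta}\sum_\nu(M_{N'}-M_N)|J_\nu|^2\ge0 . \tag{24}$$

Only the normalization needs proof, and it suffices to bound $\langle Q\rangle_N=\frac12\sum_\nu(M_{N'}-M_N)S(\nu)$. Frequencies $|\nu|\le\ell^K/N$ contribute $O(\ell^{-\infty})$, by Eq. (18) and $M_{N'}\le\mu N'$. The others contribute $O(\ell^{2+r-K})$, by Eq. (8) and $S\le1/M_N$. Here $K$ is arbitrary.

As a first application we improve the bound on $D_N$. Take $N=\lfloor N'/\ln^{200}N'\rfloor$ and $\beta=N'\ell^4$. Put $\delta w=w_{N'}-w_N\simeq200\,\alpha_0^{-1}\ell^{1/2}\ln\ell$. As test functions use, for all block endpoints $t_i$,

$$h_i(t)=\frac1\beta\sum_{|\nu|\le1/N\ell^{12}}(M_{N'}-M_N)\cos\nu(t-t_i).$$

By Eq. (7), $\|\dot h_i\|^2\le C/N\ell^{11}$, so the right side of Eq. (22) tends to zero. By Eqs. (7) and (8), the frequencies above $\ell^2/N'$ alone give $2\pi^2h_i(t_i)\ge[186/200-o(1)]\,\delta w$. We also have $|J_\nu|^2\ge4\pi n\,{\rm Re}(J_\nu e^{-i\nu t_0})-4\pi^2n^2$. Hence every regular trajectory satisfies $Q\ge0.9\,n^2\delta w$.

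Apply Eq. (24) to $n^2$ and to $n^2-\sin^2(\pi n/2)$. The second function vanishes for $|n|\le1$ and is at least $8n^2/9$ otherwise. By Eqs. (12) and (13) its mean is $\beta\tilde D_N/N$, up to $O(\langle n^2\rangle^2)$ and negligible terms, where $\tilde D_N=D_N-\frac12N[E(\pi)-E(0)]$. By Eq. (10), values $|n|>\ell^C$ contribute negligibly. Using Eq. (23) we find, up to negligible terms,

$$D_{N'}\le\ell^C\big(e^{-0.9\,\delta w}D_N+D_N^2\big),\qquad|\tilde D_{N'}|\le\ell^C\big(e^{-3.6\,\delta w}|\tilde D_N|+D_N^2\big). \tag{25}$$

Put $x_N=\min(w_N,-\ln D_N)$. Equation (18) gives $x_N/\ln\ell\to\infty$, so the first inequality implies $x_{N'}\ge\min(x_N+0.85\,\delta w,\ 1.5\,x_N)$. Iterate this along the chain of sizes that ends at a given $N$ and starts near $\exp\sqrt\ell$. As long as $x<2\delta w$, each step multiplies $x$ by at least $1.4$, so this stage lasts $O(\ln\ell)$ steps. Successive values of $\delta w$ have ratio tending to one. Afterwards, therefore, $x\ge2\delta w$ persists and each step adds at least $0.85\,\delta w$. This proves the first of the bounds

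$$D_N\le e^{-0.8\,w_N},\qquad|\tilde D_N|\le e^{-1.5\,w_N}. \tag{26}$$

The second follows by iterating $|\tilde D_{N'}|\le e^{-3\delta w}|\tilde D_N|+e^{-1.55\,w_{N'}}$ along the same chain, starting from $|\tilde D|\le C$. For $N\ell^3\le\beta\le N\ell^{10}$ we conclude that

$$\sum_{|n|\ge2}n^2\,\mathsf P_N(n)\le e^{-1.4\,w_N},\qquad\mathsf P_N(n=1)=\frac{\beta D_N}{2N}+O(e^{-1.4\,w_N}). \tag{27}$$

These errors are small compared with $\mathsf P_N(n=1)$. To see this, add to a trajectory with $n=0$ a linear ramp of height $2\pi$ and unit duration. The ramp has Gaussian action at most $W_N(T)+2\pi^2\mu$, and it changes the barrier term by at most $2V$. The cross term has zero mean by symmetry. Jensen's inequality and Eq. (9) give, for $N/2\ell\le\beta\le N\ell^{10}$,

$$\mathsf P_N(n=1)\ge c\,e^{-W_N(T)}\,\mathsf P_N(n=0)\ge e^{-1.1\,w_N}\,\mathsf P_N(n=0). \tag{28}$$

In all uses below $\mathsf P(n=0)\to1$, by Eqs. (24), (26) and (27).

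The comparison can now be made precise. Let $N\le N'\le N\ell^6$ and $\max(N\ell^3,N'/2\ell)\le\beta\le N\ell^{10}$. Fix $K$ and introduce a third, smaller ring of size $\lfloor N/\ell^{4K+20}\rfloor$. Apply Eq. (23) to it, with the test functions $\cos\nu t$ and $\sin\nu t$ for $|\nu|\le\ell^K/N$. By Eq. (26) its irregular trajectories have probability $O(e^{-1.5w_N})$. By Eq. (24) the same is true under $\mathsf P_N$.

On a regular trajectory with $n=1$, Eq. (22) gives $|J_\nu|=2\pi+O(\ell^{-K})$ at all these frequencies. Their contribution to $Q$ thus equals their contribution to $W_{N'}(T)-W_N(T)$, up to $O(\ell^{2-K})$. By Eq. (8) the higher frequencies add $O(\ell^{2-K})$ to $W_{N'}-W_N$. By Eqs. (8) and (10) their part of $Q$ has $L^j$ norm at most $Cj\ell^{12-K}$. Taking $j=\ell^2$, we see that this part exceeds $\ell^{15-K}$ with negligible probability. Since $K$ is arbitrary, Eqs. (24) and (28) yield

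$$\mathsf P_{N'}(n=1)\,e^{W_{N'}(T)}=[1+O(\ell^{-\infty})]\,\mathsf P_N(n=1)\,e^{W_N(T)} . \tag{29}$$

First take $N'\le2N$ and $\beta=N\ell^4$. By Eq. (6), $W_N(T)-W_N(0)$ is negligible whenever $\beta\ge N\ell^3$. Equations (27)–(29) then show that $\Delta_N=(D_N/2N)e^{W_N(0)}$ obeys $\Delta_{N'}/\Delta_N=1+O(\ell^{-\infty})$. These errors are summable over successive doublings of $N$. Hence $\Delta_N=\Delta[1+O(\ell^{-\infty})]$ with $0<\Delta<\infty$.

Next take $N=\lfloor N'/\ln^5N'\rfloor$ and $N'/\ln N'\le\beta\le N'\ln^4N'$. Equations (27) and (29) give $\mathsf P_{N'}(n=\pm1)=\beta\Delta e^{-W_{N'}(T)}[1+O(\ell^{-\infty})]$. Higher windings are bounded by Eqs. (24) and (27). Substitution in $I=-eT\langle n\sin n\theta\rangle/\langle\cos n\theta\rangle$ proves Eq. (4) in this range. Equation (13) extends it to $T=0$, and the proof is complete.

It remains to evaluate $W_N(T)$ for $T\le\ell/N$. Put

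$$\Lambda=\ln N+\gamma,\qquad T_N=s_0\sqrt\Lambda/N,\qquad\tau=T/T_N ,$$

and split the sum in Eq. (3) at $\nu_c=\ell^2/N$. Above $\nu_c$, Eq. (8) and monotonicity in $\nu$ allow us to replace it by $2\pi\int_{\nu_c}^\infty(M_\infty-\mu)\,d\nu$, with an error $O(\ell^{-1/2})$. The frequency $\nu=T_N$ corresponds to $y=\Lambda$ in Eq. (7), so this integral equals

$$\frac1{\alpha_0}\Big[\frac23\Lambda^{3/2}-2\Lambda^{1/2}-\Lambda^{1/2}\ln\frac{\nu_c}{T_N}\Big]+{\rm const}+O(\ell^{-1/2}\ln^2\ell). \tag{30}$$

Below $\nu_c$, wave numbers $|k|>\ell^4/N$ contribute a fraction $O(\ell^{-3/2})$ of $1/M_N$. For the others $\omega_k^2=s_0^2\Lambda k^2[1+O(\ell^{-1}\ln\ell)]$. To this relative accuracy $M_N=(2\mu NT_N/\nu)\tanh(\nu/2T_N)$. With the same absolute error as in Eq. (30), the low frequencies contribute

$$\frac{\sqrt\Lambda}{\alpha_0}\Big[\frac{\pi\tau}2+\sum_{1\le j\le\nu_c/2\pi T}\frac{\tanh\pi j\tau}{j}\Big]\simeq\frac{\sqrt\Lambda}{\alpha_0}\Big[\ln\frac{2\nu_c}{\pi T_N}+\gamma_E-2\ln\vartheta_4(e^{-\pi/\tau})\Big], \tag{31}$$

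where $\gamma_E$ is Euler's constant. Here we used the product formula for $\vartheta_2$, in the form $\sum_{j\ge1}(1-\tanh\pi j\tau)/j=\pi\tau/2+2\ln[\vartheta_2(e^{-\pi\tau})/2]$, and Jacobi's identity $\tau\vartheta_2^2(e^{-\pi\tau})=\vartheta_4^2(e^{-\pi/\tau})$.

The cutoff cancels, and at zero temperature the current is

$$I=(-1)^NI_*\exp\Big\{-\frac1{\alpha_0}\Big[\frac23\Lambda^{3/2}-\Big(2-\gamma_E+\ln\frac\pi2\Big)\Lambda^{1/2}\Big]\Big\}\Big[\sin\frac{2\pi\Phi}{\Phi_0}+o(1)\Big]. \tag{32}$$

The barrier enters only through the constant $I_*>0$. The first term of the exponent confirms the leading action, Eq. (7) of Ref. [10]. The rest differs from the estimate of the current in Eq. (8) of that paper. At fixed $V$ the factor $2/3$ must be retained, and there is no prefactor $1/N$. There is also a correction of order $\ln^{1/2}N$ in the exponent, to which both the dispersion and the ring geometry contribute.

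For the amplitude $I_{\max}$ of the oscillations at $T\le\ell/N$, Eqs. (4) and (31) give

$$\frac{I_{\max}(T)}{I_{\max}(0)}=\Big[\vartheta_4\big(e^{-\pi T_N/T}\big)\Big]^{2\sqrt\Lambda/\alpha_0}[1+o(1)],\qquad\vartheta_4(x)=\prod_{j\ge1}\frac{1-x^j}{1+x^j}. \tag{33}$$

This law contains no unknown constant and decreases monotonically. Its range includes $T\simeq0.5\,T_N$, where the peak was predicted. The trajectory used in Refs. [10,11] is adapted to an infinite line and has a discontinuous gradient opposite the barrier. On a ring it therefore overestimates the action at low temperatures.

Nor is there a peak at higher temperatures. For $\ell\le NT\le\ell^2$ we compare, by Eq. (24), with the ring of size $N_0=\lfloor\beta\rfloor$, for which we have shown that $T\langle n^2\rangle\le Ce^{-W_{N_0}(0)}$. The term $\nu=0$ alone gives $Q\ge c\ell n^2$, while $W_N(0)-W_{N_0}(0)=O(\ell^{1/2}\ln\ell)$. For $NT\ge\ell^2$ we bound $\langle n^2\rangle$ by its value at $V=0$, which is at most $Ce^{-2\pi^2\mu NT}$. In both cases $I_{\max}(T)\le N^{-c}I_{\max}(0)$.

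In summary, the current of a long Coulomb ring is fixed by its plasmon spectrum up to one constant, however weak the barrier and however soft the crystal. Heating cannot raise its amplitude above the zero temperature value by more than a fraction $O(\ell^{-\infty})$. These are asymptotic statements about the elastic model (1) without friction. We have not calculated $I_*$, and our bounds do not give a realistic estimate of the size at which the asymptotic regime sets in.
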